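\documentclass[12pt,letterpaper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate,1]{label=\textup{(\roman*)},noitemsep,topsep=2pt}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{axm}{Axiom}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathsf T}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tspace}{\mathcal T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\title{Sliding Comparisons Along a Line:\\ An Elementary Proof of the Correlation Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

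\begin{abstract}
\noindent
A choice between two lotteries may depend on how their outcomes are paired. Chen, Chew, and Zhang (2026) proved that, under continuity, completeness, and betweenness, such dependence occurs either at every full-support lottery on a finite outcome set or at none. They also proved that the first case is exactly that of nondegenerate correlation weighted utility. We give short, self-contained proofs of both theorems. The main observation is that betweenness lets a comparison slide along the line through its two marginals without changing the choice. The dichotomy follows directly, with no utility representation, and covers boundary lotteries as well. The representation is obtained by calibrating the preference in one small neighborhood and sliding other comparisons there. The proofs use no separation theorem, transport duality, or patching of local utilities.
\end{abstract}

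\section{Introduction}\label{sec:intro}

Expected utility ranks two bets by looking at the distribution of each. Regret and salience theories also look at what one bet pays in the states where the other pays well or badly \citep{bell,loomes,bordalo,lanzani}. The difference is already visible in the following two bets on a fair die.
\begin{center}
\begin{tabular}{c@{\qquad}ccc}
\toprule
&1 or 2&3 or 4&5 or 6\\
\midrule
First bet&$x$&$y$&$z$\\
Second bet&$y$&$z$&$x$\\
\bottomrule
\end{tabular}
\end{center}
The bets have the same distribution, so only the pairing of their prizes can make one better than the other.

\citet{ccz}, hereafter CCZ, discovered that choices of this kind govern the whole preference. They assume continuity, completeness, and betweenness, but not transitivity. Their first theorem is a dichotomy: if all couplings of one full-support lottery with itself are indifferent, then correlation is irrelevant at every full-support lottery. Their second theorem says that otherwise the preference is represented by the sign of a \emph{correlation weighted utility}
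\[
 U(\pi)=\mathbb E_\pi[\phi(x,y)]+p^\T\psi q,
\]
where $\pi$ is the joint distribution, $p$ and $q$ are its marginals, and $\phi$ and $\psi$ are skew-symmetric.

The proof in CCZ, the only earlier one known to us, reaches the dichotomy through the representation. It obtains a linear evaluation for each first marginal by separation and relates these evaluations by optimal transport duality. It then makes their scales consistent around the cycles of a graph, patches them over a connected component of the sensitive lotteries, and shows that this component is the whole interior. This paper proves the same two theorems without any of those steps.

Our argument rests on a restricted form of independence that betweenness already implies. Mixing both alternatives with a common lottery preserves the choice when that lottery lies farther along the line through the two marginals. One matrix identity proves this for small mixing weights, and iteration proves it for all weights below one. Two couplings that lead to opposite choices can therefore be moved together to any interior location, which gives the dichotomy. For the representation, we measure each comparison near one sensitive lottery by how much its coupling must be changed, in a fixed direction, to reach indifference. This number has the form of $U$, and the same sliding operation shows that the formula is valid far from where it was measured.

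Section \ref{sec:setup} gives the definitions and the theorems, and Section \ref{sec:proof} contains the complete proofs. Section \ref{sec:discussion} identifies the ideas taken from earlier work and discusses the role of continuity. Section \ref{sec:conclusion} concludes. Appendix \ref{app:general} recovers the extension in CCZ to metrizable outcome spaces.

\section{Correlation Preference and the Two Theorems}\label{sec:setup}

The model, axioms, and terminology are those of CCZ.

\subsection{Couplings and Correlation Sensitivity}

Let $X$ be a set of $n$ outcomes, $\Delta X$ the simplex of lotteries, viewed as column vectors, and $\Delta$ the set of full-support lotteries. A joint distribution $\pi\in\Delta(X\times X)$ is a matrix with row marginal $\pi_1$ and column marginal $\pi_2$. The set of couplings with $\pi_1=p$ and $\pi_2=q$ is $\Gamma(p,q)$. It contains the product $pq^\T$, and $\Gamma(p,p)$ also contains the diagonal matrix $D_p:=\operatorname{diag}(p)$. Topological terms are relative to the simplex concerned.

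A \emph{correlation preference} is a set $\Pi\subseteq\Delta(X\times X)$, consisting of the joint distributions under which the row alternative is weakly preferred. The strict, indifferent, and rejected comparisons are
\[
 \widehat\Pi:=\{\pi\in\Pi:\pi^\T\notin\Pi\},\qquad
 \widetilde\Pi:=\Pi\setminus\widehat\Pi,\qquad
 \check\Pi:=\Delta(X\times X)\setminus\Pi.
\]

\begin{defi}[Correlation Sensitivity]
A pair $(p,q)$ is correlation sensitive (CS) if $\Gamma(p,q)$ meets both $\Pi$ and $\check\Pi$, and correlation insensitive (CI) otherwise. The preference is CS at $p$ if $(p,q)$ is CS for some $q\in\Delta X$, and CI at $p$ otherwise.
\end{defi}

\begin{defi}[Same-Marginal Sensitivity]
A lottery $p$ is same-marginal-lottery insensitive (SML-CI) if $\Gamma(p,p)\subseteq\widetilde\Pi$, and SML-sensitive otherwise. The full-support lotteries of these two kinds form the sets $\Delta^I$ and $\Delta^S$, respectively.
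\end{defi}

\subsection{Behavioral Axioms}

\begin{axm}[Continuity]\label{ax:cont}
The set $\Pi$ is closed.
\end{axm}

\begin{axm}[Completeness]\label{ax:comp}
For each $\pi$, at least one of $\pi$ and $\pi^\T$ lies in $\Pi$.
\end{axm}

\begin{axm}[Betweenness]\label{ax:bet}
Let $\pi_1=\pi_1'$ and $0<\alpha<1$. The mixture $\alpha\pi+(1-\alpha)\pi'$ lies
\begin{enumerate}
\item in $\widetilde\Pi$ if $\pi,\pi'\in\widetilde\Pi$;
\item in $\widehat\Pi$ if $\pi\in\widehat\Pi$ and $\pi'\in\Pi$;
\item in $\check\Pi$ if $\pi\in\check\Pi\cup\widetilde\Pi$ and $\pi'\in\check\Pi$.
\end{enumerate}
\end{axm}

\subsection{Main Theorems}

\begin{thm}[Correlation Dichotomy; CCZ, Theorem 1]\label{thm:dichotomy}
Under Axioms \ref{ax:cont}--\ref{ax:bet}, a preference falls into exactly one of two cases:
\begin{enumerate}
\item it is CI at every $p\in\Delta X$, and $\Delta^I=\Delta$;
\item $\Delta^S=\Delta$.
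\end{enumerate}
\end{thm}

The formal statement in CCZ asserts insensitivity in case (i) for $p\in\Delta$. The version above also covers pairs in which neither lottery has full support, as their abstract suggests it should.

Write $\ip{A}{B}:=\sum_{x,y}A(x,y)B(x,y)$.

\begin{defi}[Correlation Weighted Utility]
A correlation weighted utility (CWU) is a function
\begin{equation}\label{eq:cwu}
 U(\pi)=\ip{\phi}{\pi}+\pi_1^\T\psi\pi_2
\end{equation}
with $\phi$ and $\psi$ skew-symmetric. It represents $\Pi$ if $\Pi=\{U\ge0\}$. It is nondegenerate if $\phi$ is not of the form $\phi(x,y)=u(x)-v(y)$.
\end{defi}

\begin{thm}[Representation of the Sensitive Case; CCZ, Theorem 2]\label{thm:cwu}
The preferences represented by a nondegenerate CWU on $\Delta(X\times X)$ are exactly those that satisfy Axioms \ref{ax:cont}--\ref{ax:bet} and are CS at some $p\in\Delta$. Each of them has $\Delta^S=\Delta$.
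\end{thm}

\section{Mixture Identities and Global Representation}\label{sec:proof}

Subsection \ref{sub:mixtures} derives two lemmas from completeness and betweenness, and Subsection \ref{sub:dichotomy} combines them to prove Theorem \ref{thm:dichotomy}. Subsection \ref{sub:local} constructs a CWU near one lottery. Subsection \ref{sub:global} shows that it represents the entire preference.

\subsection{Midpoints and Sliding}\label{sub:mixtures}

Assume Axioms \ref{ax:cont}--\ref{ax:bet}. Let the \emph{sign} $s(\pi)$ be $1$, $0$, and $-1$ on $\widehat\Pi$, $\widetilde\Pi$, and $\check\Pi$, respectively. Completeness gives
\[
 s(\pi^\T)=-s(\pi).
\]
In particular, symmetric distributions such as $D_p$ and $pp^\T$ are indifferent. Also, three conditions are equivalent: $p$ is SML-sensitive, $\Gamma(p,p)$ contains a strict coupling, and $(p,p)$ is CS. Continuity makes $\{s=-1\}$ open, and hence also its transpose $\{s=1\}$.

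By transposition, betweenness holds for a common second marginal as well as for a common first marginal. Say that $\pi$ and $\pi'$ \emph{share a marginal} if $\pi_1=\pi_1'$ or $\pi_2=\pi_2'$. Taking all mixtures to have positive weights, we obtain the following rule.
\begin{quote}
\textbf{Mixing rule.} If $\pi$ and $\pi'$ share a marginal and $s(\pi')\in\{0,s(\pi)\}$, then every mixture of them has sign $s(\pi)$.
\end{quote}
For example, given $\pi\in\Gamma(p,q)$ and $m:=\frac12(p+q)$, define its left and right halves by
\[
 \pi^L:=\tfrac12(D_p+\pi)\in\Gamma(p,m),\qquad
 \pi^R:=\tfrac12(\pi+D_q)\in\Gamma(m,q).
\]
The rule gives
\begin{equation}\label{eq:halves}
 s(\pi^L)=s(\pi)=s(\pi^R).
\end{equation}

\begin{lem}[Midpoint Sensitivity]\label{lem:midpoint}
If $(p,q)$ is CS, then $m=\frac12(p+q)$ is SML-sensitive.
\end{lem}

\begin{proof}
Take $\pi,\sigma\in\Gamma(p,q)$ with $s(\pi)\ge0$ and $s(\sigma)=-1$. By \eqref{eq:halves}, $\pi^R\in\Gamma(m,q)$ has sign $0$ or $1$, and $(\sigma^L)^\T\in\Gamma(m,p)$ has sign $1$. Their average lies in $\Gamma(m,m)$ and has sign $1$ by the mixing rule.
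\end{proof}

Picture a coupling in $\Gamma(p,q)$ as the segment from $p$ to $q$. Mixing with $D_p$ or $D_q$ shortens the segment and keeps the sign. Mixing with a little of $D_r$, for a lottery $r$ beyond $q$, moves both endpoints toward $r$. The old and new segments overlap, and shortening each to the overlap produces the same coupling.

\begin{lem}[Sliding]\label{lem:slide}
Let $p,r\in\Delta X$, $h\in(0,1)$, $q:=(1-h)p+hr$, and $\pi\in\Gamma(p,q)$. Then $\pi^{(t)}:=(1-t)\pi+tD_r$ has sign $s(\pi)$ for every $t\in(0,1)$.
\end{lem}

\begin{proof}
The marginals of $\pi^{(t)}$ are $p':=(1-t)p+tr$ and $(1-h)p'+hr$. Thus $\pi^{(t)}$ again satisfies the hypothesis, with the same $r$ and $h$.

Suppose first that $t<h$. The numbers $a:=1-t/h$ and $b:=a/(1-t)$ lie in $(0,1)$, and
\begin{equation}\label{eq:slide}
 a\pi+(1-a)D_q=b\pi^{(t)}+(1-b)D_{p'}.
\end{equation}
Indeed, both sides agree with $a\pi$ off the diagonal, and both have row marginal $ap+(1-a)q=p'$. By the mixing rule, the left side has sign $s(\pi)$ and the right side has sign $s(\pi^{(t)})$.

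For general $t$, write $1-t=(1-\eta)^k$ with the integer $k$ so large that $\eta<h$. Applying the first case $k$ times, with weight $\eta$, takes $\pi$ to $\pi^{(t)}$.
\end{proof}

\subsection{The Local-to-Global Dichotomy}\label{sub:dichotomy}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
The cases are exclusive because $\Delta\ne\varnothing$. If no pair is CS, then (i) holds. Otherwise Lemma \ref{lem:midpoint} provides $p\in\Delta X$ and $\rho\in\Gamma(p,p)$ with $s(\rho)=1$.

Let $m\in\Delta$. Since $m$ is interior, $m=(1-\theta)p+\theta r$ for some $r\in\Delta X$ and $\theta\in(0,1)$. By openness, for small $h\in(0,\theta)$ the couplings
\[
 (1-h)\rho+hpr^\T\qquad\text{and}\qquad(1-h)\rho^\T+hpr^\T
\]
have signs $1$ and $-1$. Both lie in $\Gamma(p,(1-h)p+hr)$. Slide both toward $r$, using the weight $t\in(0,1)$ defined by $(1-t)(1-h/2)=1-\theta$. The resulting couplings have the same pair of marginals, and their signs are still opposite by Lemma \ref{lem:slide}. That pair is therefore CS. Its midpoint is
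\[
 (1-t)\bigl[(1-\tfrac h2)p+\tfrac h2r\bigr]+tr=m,
\]
so $m\in\Delta^S$ by Lemma \ref{lem:midpoint}. This proves (ii).
\end{proof}

\subsection{Calibration Near One Lottery}\label{sub:local}

Let $\Tspace$ be the space of $n\times n$ matrices whose rows and columns sum to zero. Adding an element of $\Tspace$ to a coupling preserves both marginals. One such direction can therefore serve as the unit of measurement for all comparisons in a neighborhood, whatever their marginals.

\begin{lem}[Local Calibration]\label{lem:local}
Let $p_0\in\Delta^S$. There are a CWU $U$ as in \eqref{eq:cwu}, a matrix $Z\in\Tspace$ with $\ip{\phi}{Z}=1$, and an open neighborhood $N\subseteq\Delta$ of $p_0$ such that $s(\pi)=\sgn U(\pi)$ whenever $\pi_1\in N$.
\end{lem}

\begin{proof}
Take a strict $\rho\in\Gamma(p_0,p_0)$. After mixing it with $p_0p_0^\T$, we may assume that all its entries are positive. Put
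\[
 S:=\tfrac12(\rho+\rho^\T),\qquad Z:=\tfrac12(\rho-\rho^\T)\in\Tspace,\qquad W_0:=S-p_0p_0^\T\in\Tspace.
\]
Then $S\pm Z$ have positive entries and signs $\pm1$. Choose open Euclidean balls $N\subseteq\Delta$ about $p_0$ and $B\subseteq\Tspace$ about $W_0$ so small that the same holds for $\pi\pm Z$ whenever $\pi$ belongs to
\[
 O:=\{pq^\T+W:\ p,q\in N,\ W\in B\}.
\]
This is an open set of joint distributions containing $S$. It is closed under transposition because $W_0$ is symmetric.

\emph{Calibration.} For $\pi\in O$, the segment from $\pi-Z$ to $\pi+Z$ meets both of the disjoint open sets $\{s=\pm1\}$, so it contains an indifferent point. By the mixing rule, the sign is $-1$ before this point and $1$ after it. Hence there is a unique $f(\pi)\in(-1,1)$ with
\[
 s\bigl(\pi-f(\pi)Z\bigr)=0,
\]
and $s(\pi)=\sgn f(\pi)$. Since $Z^\T=-Z$, transposition gives $f(\pi^\T)=-f(\pi)$. If $\pi,\pi'\in O$ share a marginal, their mixtures lie in $O$, and the mixtures of $\pi-f(\pi)Z$ and $\pi'-f(\pi')Z$ are indifferent. Uniqueness then gives
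\[
 f(\alpha\pi+(1-\alpha)\pi')=\alpha f(\pi)+(1-\alpha)f(\pi').
\]

\emph{The form of $f$.} It follows that $F(p,q,W):=f(pq^\T+W)$, defined on $N\times N\times B$, is jointly affine in $(q,W)$ for fixed $p$ and jointly affine in $(p,W)$ for fixed $q$. The difference $F(p,q,W)-F(p,q,W_0)$ is independent of $q$ by the first property and of $p$ by the second. Being affine in $W$, it equals $\ip{\phi}{W-W_0}$ for some matrix $\phi$. The remaining term $F(p,q,W_0)$ is affine in each lottery separately. Expanding $p$ and $q$ in a basis of $\R^n$ chosen from $N$ writes it as $p^\T Mq$ for some matrix $M$. Substituting $W=\pi-\pi_1\pi_2^\T$ yields
\[
 f(\pi)=\ip{\phi}{\pi}+\pi_1^\T\psi\pi_2\quad\text{on }O,
 \qquad \psi:=M-\phi-\ip{\phi}{W_0}\one\one^\T,
\]
where $\one$ is the all-ones vector. Since $f(\pi)=\frac12(f(\pi)-f(\pi^\T))$, we may replace $\phi$ and $\psi$ by their skew-symmetric parts. Thus $f$ is the restriction to $O$ of a CWU $U$. As $S$ is indifferent, $f(S+tZ)=t$ for small $t$, which gives $\ip{\phi}{Z}=1$.

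Finally, let $\pi$ be any joint distribution with $p:=\pi_1\in N$. The distribution $pp^\T+W_0\in O$ is symmetric, so its sign and its utility are zero. For small $\varepsilon>0$, the mixture $\sigma:=(1-\varepsilon)(pp^\T+W_0)+\varepsilon\pi$ lies in $O$ and has $U(\sigma)=\varepsilon U(\pi)$. Therefore $s(\pi)=s(\sigma)=\sgn U(\sigma)=\sgn U(\pi)$.
\end{proof}

\subsection{The Boundary and the Global Representation}\label{sub:global}

The boundary needs no separate construction, because the axioms determine the preference there from the interior.

\begin{lem}[Boundary Uniqueness]\label{lem:boundary}
Let $\Pi$ and $\Pi'$ satisfy Axioms \ref{ax:cont}--\ref{ax:bet}. If their signs agree whenever $\pi_1\in\Delta$, then $\Pi=\Pi'$.
\end{lem}

\begin{proof}
By transposition, the signs agree whenever either marginal is in $\Delta$. Let $\pi\in\Pi$, put $m:=\frac12(\pi_1+\pi_2)$, and fix $r\in\Delta$. By completeness, $rm^\T\in\Pi$ or $mr^\T\in\Pi$. Accordingly, by \eqref{eq:halves} and the mixing rule, one of the two families
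\[
 (1-\varepsilon)\pi^L+\varepsilon rm^\T,\qquad (1-\varepsilon)\pi^R+\varepsilon mr^\T\qquad(0<\varepsilon<1)
\]
lies entirely in $\Pi$. Its members have a marginal in $\Delta$, so they also lie in $\Pi'$. Since $\Pi'$ is closed, it contains $\pi^L$ or $\pi^R$. Applying \eqref{eq:halves} to $\Pi'$ gives $\pi\in\Pi'$. The reverse inclusion follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cwu}]
Every CWU $U$ is continuous, changes sign under transposition, and is affine when one marginal is fixed. Hence the preference $\{U\ge0\}$ satisfies the three axioms and has sign function $\sgn U$.

Suppose that a nondegenerate $U$ represents $\Pi$. The coupling from the introduction, $\rho_{xyz}:=\frac13(\delta_{(x,y)}+\delta_{(y,z)}+\delta_{(z,x)})$, has equal marginals, so
\begin{equation}\label{eq:cycle}
 3U(\rho_{xyz})=\phi(x,y)-\phi(x,z)+\phi(y,z).
\end{equation}
For fixed $z$, nondegeneracy makes this nonzero for some $x$ and $y$. Some pair is thus CS, and Theorem \ref{thm:dichotomy} gives $\Delta^S=\Delta$. In particular, the preference is CS at every $p\in\Delta$.

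Conversely, suppose that $\Pi$ satisfies the axioms and is CS at some $p_0\in\Delta$. Theorem \ref{thm:dichotomy} gives $p_0\in\Delta^S$. Take $U$, $Z$, and $N$ from Lemma \ref{lem:local}. This $U$ is nondegenerate, since $\ip{\phi}{Z}=1$ while every matrix of the form $u(x)-v(y)$ is orthogonal to $\Tspace$. Put $s':=\sgn U$. We first claim that, for every $h\in(0,1)$,
\begin{equation}\label{eq:cone}
 s(\pi)=s'(\pi)\qquad\text{whenever}\qquad \pi_2\in(1-h)\pi_1+hN.
\end{equation}
Indeed, write $\pi_2=(1-h)\pi_1+hr$ with $r\in N$, and slide $\pi$ toward $r$ until its first marginal enters $N$. There the two signs agree. By Lemma \ref{lem:slide}, applied to both preferences, neither sign has changed on the way.

Now fix $p\in\Delta$, and set
\[
 q:=(1-h)p+hp_0,\qquad \tau:=pq^\T-U(pq^\T)Z.
\]
As $h\downarrow0$, the matrix $\tau$ tends to $pp^\T$, whose entries are positive. So we can fix $h\in(0,1)$ with $\tau\in\Gamma(p,q)$. Since $\ip{\phi}{Z}=1$, we have $U(\tau)=0$, and \eqref{eq:cone} gives $s(\tau)=s'(\tau)=0$.

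Let $\pi$ be any joint distribution with $\pi_1=p$. For small $\varepsilon>0$, the mixture $\sigma:=(1-\varepsilon)\tau+\varepsilon\pi$ has first marginal $p$ and second marginal in the open neighborhood $(1-h)p+hN$ of $q$. The mixing rule and \eqref{eq:cone} give
\[
 s(\pi)=s(\sigma)=s'(\sigma)=s'(\pi).
\]
The signs thus agree whenever $\pi_1\in\Delta$, and Lemma \ref{lem:boundary} yields $\Pi=\{U\ge0\}$.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Relation to the Original Proof}

Separation determines the evaluation for each first marginal only up to a positive factor. Much of the argument in CCZ serves to reconcile these factors and assemble the rescaled evaluations (their Lemmas 2 and 3 and Proposition 4). Here the dichotomy uses no evaluations at all. In the representation, all values are measured in multiples of the same matrix $Z$, so no factors arise. Sliding then removes the need to calibrate in more than one neighborhood.

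Several of our smaller steps come from CCZ. The facts about transposition are their Lemma 6. The use of a full-support strict coupling and its transpose to obtain a sensitive neighborhood is in their Lemma 2, and the expansion in a basis of nearby lotteries is in their Proposition 4. Their boundary extension (Lemma 4) mixes $\pi$ with $pp^\T$ and $qq^\T$ and perturbs by products with an interior lottery. Our \eqref{eq:halves} and Lemma \ref{lem:boundary} adapt those mixtures, with one application of completeness at the midpoint replacing their case analysis. The indifferent coupling $\tau$ appears, for another purpose, in the proof of their Lemma 5. What we add is the sliding identity \eqref{eq:slide}, the direct route from it to the dichotomy, and the reduction of the representation to a single calibration. We do not revisit their representation of the insensitive case, which uses a fourth axiom.

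\subsection{Betweenness and Calibration}

For preferences that depend only on marginals, betweenness underlies the theories of \citet{fishburn}, \citet{chew}, and \citet{dekel}. \citet{conlon} and \citet{akita} give simpler proofs of Dekel's theorem, which assumes transitivity and does not involve couplings. Preference sets of joint distributions were axiomatized by \citet{lanzani}, whose stronger independence axiom yields \eqref{eq:cwu} with $\psi=0$.

Defining utility by the indifferent point on a segment is the classical method of expected utility theory; see \citet{herstein}. Measuring by translation in a fixed direction is familiar from the benefit function of \citet{luenberger}. The method suits the present problem because translation by $Z$ preserves both marginals, and so respects both families of mixtures that betweenness controls.

\subsection{The Role of Continuity}

The proof of Theorem \ref{thm:dichotomy} uses continuity once, to choose $h$. This use cannot be removed. Let $n\ge3$, take a nondegenerate skew-symmetric $\phi$ and a nonconstant $u\in\R^n$, and choose $c$ strictly between $\min u$ and $\max u$. Give $\pi\in\Gamma(p,q)$ the sign of the first nonzero entry of
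\[
 \bigl(u\cdot(p-q),\ (u\cdot p-c)\ip{\phi}{\pi}\bigr),
\]
and sign zero if both entries vanish. Transposition reverses this sign, so the preference is complete. Both entries are affine in $\pi$ for fixed $p$, so betweenness holds. Yet $\Delta^I=\{p\in\Delta:u\cdot p=c\}$, which is neither empty nor all of $\Delta$.

\section{Conclusion}\label{sec:conclusion}

Completeness makes betweenness available for each of the two marginals, and using it for both gives independence along the line that joins them. With continuity, this carries correlation sensitivity from any pair of lotteries to every full-support lottery. It also carries a locally calibrated utility across the interior, where it determines the whole preference.

\appendix

\section{Extension to a Metrizable Outcome Space}\label{app:general}

Let $X$ now be metrizable, and let $\Pi$ be a set of finitely supported joint distributions. Continuity refers to the relative weak topology. For nonempty finite $F\subseteq X$, this topology is Euclidean on $\Delta(F\times F)$, so the restriction of $\Pi$ to that simplex inherits the axioms. Formula \eqref{eq:cwu} still makes sense for skew-symmetric functions $\phi,\psi$ on $X\times X$, since all sums are finite. The following recovers Theorems 1* and 2* of CCZ. The passage from finite sets to $X$ by normalization and uniqueness follows their scheme.

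\begin{cor}[Finitely Supported Lotteries]\leavevmode
\begin{enumerate}
\item Under the three axioms, Theorem \ref{thm:dichotomy} holds on every nonempty finite $F\subseteq X$. The insensitive case passes to nonempty subsets, and the sensitive case to finite supersets.
\item A preference satisfies the three axioms and has an SML-sensitive lottery if and only if it is closed and is represented by a nondegenerate CWU.
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) is immediate, because the insensitive case of Theorem \ref{thm:dichotomy} includes all boundary pairs. The ``if'' direction of (ii) follows as in the finite case, with \eqref{eq:cycle} supplying the sensitive lottery.

For the other direction, fix a strict $\rho\in\Gamma(p,p)$. For each finite $F\supseteq\supp p$, Theorems \ref{thm:dichotomy} and \ref{thm:cwu} give a representing CWU $U_F$ on $\Delta(F\times F)$, which we scale so that $U_F(\rho)=1$. This function is unique. To see this, let $U$ and $U'$ be two such functions and put $Z:=\frac12(\rho-\rho^\T)$. Adding $tZ$ to a distribution raises both functions by $t$. For $\pi$ near the uniform distribution on $F\times F$, the matrix $\pi-U(\pi)Z$ is an indifferent joint distribution, so $U'(\pi)-U(\pi)=0$. Being polynomials, $U$ and $U'$ agree on the whole simplex. Consequently, $U_G$ extends $U_F$ whenever $F\subseteq G$.

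Fix $z\in\supp p$. Moving the term $\phi_F(x,z)-\phi_F(y,z)$ from $\phi_F(x,y)$ to $\psi_F(x,y)$ leaves $U_F$ unchanged and makes $\phi_F(\cdot,z)=0$. Then \eqref{eq:cycle} and \eqref{eq:cwu} give
\[
 \phi_F(x,y)=3U_F(\rho_{xyz}),\qquad \psi_F(x,y)=U_F(\delta_{(x,y)})-\phi_F(x,y).
\]
These values do not change when $F$ is enlarged, so they define skew-symmetric functions on $X\times X$. The resulting CWU represents $\Pi$. It is nondegenerate because it takes the value $1$ at $\rho$, whose marginals are equal.
\end{proof}

\end{document}
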